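\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\tw}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\col}{\operatorname{col}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Functions of noncommuting matrices]{Functions of noncommuting matrices, their identities and ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider expressions in matrix variables built from arithmetic operations and the holomorphic functional calculus in one or several ordered noncommuting arguments, nested in any way. We show that an identity between such expressions holds for matrices of all sizes once it holds for one sufficiently large size. This size is a computable function of the length of the expressions, and does not depend on the holomorphic functions involved. The same size determines the generic rank of a matrix of expressions. As a consequence, identities involving exponentials, logarithms and other differentially algebraic functions are decidable.
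\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Formulae in system theory and matrix analysis are usually meant to hold for matrices of every size; see Helton--McCullough--Putinar--Vinnikov \cite{HMPV}. On the other hand, every fixed size has identities of its own; see Amitsur--Levitzki \cite{AL}. It is therefore a basic question how large the matrices must be before a formula valid for them is valid in general.

For rational formulae the answer is known. Matrix evaluations define the free skew field, as in Amitsur \cite{Am} and Kaliuzhnyi-Verbovetskyi--Vinnikov \cite{KVV12}. By Derksen--Makam \cite{DM} and Ivanyos--Qiao--Subrahmanyam \cite{IQS2}, a size linear in the length of the formula suffices. Explicit lists of test matrices of polynomial size were recently announced in \cite{OAI}.

Many formulae are not rational. They contain square roots, exponentials, spectral projections, or solutions of Lyapunov and Riccati equations, and these operations are applied to one another. All of them belong to the calculus of ordered operators of Feynman \cite{Fe} and Maslov \cite{Mas}, which assigns a matrix $\Theta(M_1,\ldots,M_k)$ to a holomorphic function $\Theta$ and noncommuting matrices $M_1,\ldots,M_k$. We refer to \cite{NSS} for this calculus, to \cite{Hi} for the case $k=1$, and to \cite{BS} for the closely related double operator integrals.

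The resulting functions lie in the skew fields of meromorphic noncommutative functions studied by Klep--Vinnikov--Vol\v{c}i\v{c} \cite{KlVV}; see also Augat--Martin--Shamovich \cite{AMS}. That theory gives no bound on the matrix size. Degree arguments, as in Bogdanov--Wee \cite{BW}, and sparsity arguments, as in \cite{AJMR}, do not give one either: a formula as short as $((x_1+x_2)^a+x_1)^b$ has unbounded degree and unboundedly many terms. To our knowledge, no bound was known for nested expressions of this kind.

We prove that a computable size always suffices, and that it can be chosen independently of the functions $\Theta$ (Theorem \ref{thm:main}). We then deduce a version around a matrix point and a decision procedure (Corollaries \ref{cor:centre} and \ref{cor:decide}).

The proof uses the difference-differential calculus of \cite{KVV12}, in the form of backward shifts as in \cite{KVV09}, but taken at a matrix point. The main observation is that the shifts of $\Theta(M_1,\ldots,M_k)$ lie in a finite-dimensional vector space over a skew field generated by simpler functions. We combine this with a test of rank on block triangular tuples. That test is modelled on the use of Wong sequences in \cite{IQS1,IQS2}. The idea of stopping a process by a dimension count over a skew field goes back, in automata theory, to Harju--Karhum\"aki \cite{HK}.

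\section{Noncommutative functional calculus}\label{s:calc}

Fix $d$ and $\varepsilon>0$. Let $\Omega_n$ be the set of $d$-tuples of $n\times n$ complex matrices that are simultaneously similar to a tuple $X$ with all $\|X_j\|<\varepsilon$. This set is open and connected. We call $n$ the \emph{level}, and put $\Omega=\coprod_n\Omega_n$. If $W\in\Omega_b$ and $V\in\Omega_n$, then scaling the corner by a similarity shows that
\begin{equation}\label{eq:tri}
\begin{bmatrix}W&H\\0&V\end{bmatrix}\in\Omega_{b+n}
\qquad\text{for all }H\in(\CC^{b\times n})^d.
\end{equation}
A \emph{noncommutative function} is a family of holomorphic maps $f\colon\Omega_n\to\CC^{n\times n}$ that respects intertwinings: $XS=SY$ implies $f(X)S=Sf(Y)$. See \cite{KVV14} for the general theory.

An \emph{expression} in given noncommutative functions is a formula built from them and from complex constants by addition, multiplication and inversion. Its \emph{length} counts the occurrences of functions, constants and operations. Its domain $\dom e$ consists of the points of $\Omega$ where all its inverses exist. We only consider expressions with nonempty domain.

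We say that $e$ is \emph{defined at level $n$} if $\dom_ne:=\dom e\cap\Omega_n\neq\emptyset$. In that case $\dom_ne$ is the complement of the zero set of a holomorphic function, so it is open, dense and connected. Matrices of expressions are evaluated blockwise. Such a matrix has \emph{complexity at most $c$} if it has at most $c$ rows and columns, and its entries have length at most $c$.

Expressions respect intertwinings. Hence the tuple \eqref{eq:tri} is in $\dom e$ if and only if $W$ and $V$ are. The value of $e$ there is block upper triangular, with diagonal blocks $e(W)$ and $e(V)$. Its corner is entire and homogeneous of degree one in $H$, and is thus linear in $H$.

Let $M_1,\ldots,M_k$ be $r\times r$ matrices of expressions defined on all of $\Omega$. Suppose that the open set $U_i\subseteq\CC$ contains the spectrum of $M_i(X)$ for every $X\in\Omega$, and let $\Theta$ be holomorphic on $U_1\times\cdots\times U_k$. We put
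\begin{equation}\label{eq:FM}
\Theta(M_1,\ldots,M_k)=\frac1{(2\pi i)^k}\oint\cdots\oint
\Theta(t)\,(t_1-M_1)^{-1}\cdots(t_k-M_k)^{-1}\,dt_1\cdots dt_k,
\end{equation}
where the contours lie in the sets $U_i$ and surround the spectra at the point of evaluation. This is an $r\times r$ matrix of noncommutative functions. We call $\Theta$ its \emph{symbol} and the $M_i$ its \emph{arguments}. E.g., the symbol $t_1^{a_1}\cdots t_k^{a_k}$ gives $M_1^{a_1}\cdots M_k^{a_k}$.

\begin{dfn}\label{dfn:tower}
A \emph{gate} is a coordinate function $x_j$ or a formula \eqref{eq:FM}. A \emph{tower} $\tw$ is a finite set of gates that can be listed so that the arguments of each gate are matrices of expressions in the entries of earlier gates. An expression in the entries of the gates of $\tw$ is said to be \emph{over} $\tw$.

The tower has \emph{complexity at most $c$} if it has at most $c$ gates, each with at most $c$ arguments, each of complexity at most $c$. The symbols do not contribute to the complexity.
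\end{dfn}

The conditions imposed on $\Omega$ are only conditions at the origin. Suppose that all arguments are defined at $0\in\Omega_1$, and that each symbol is holomorphic near the product of the corresponding spectra at $0$. By induction and Neumann series, every gate tends to its value at $0$ as $\max_j\|X_j\|\to0$, uniformly in the level. So we obtain a tower when $\varepsilon$ is small. Any other scalar centre is reached by translating the variables.

\begin{ex}\label{ex:gates}
Gates with one argument include $e^M$, $\log M$, all powers $M^a$, and spectral projections. The solution of the Sylvester equation $AY+YB=C$ is $\Theta(A,C,B)$ with $\Theta=t_2/(t_1+t_3)$. The stabilizing solution of a Riccati equation is locally an expression in the entries of a spectral projection of the Hamiltonian matrix. Fr\'echet derivatives of matrix functions are gates whose symbols are formed from divided differences. The symbol $(1-t_1t_2t_3)^{-1}$ gives the series $\sum_ax_1^ax_2^ax_3^a$.
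\end{ex}

Our main result is the following.

\begin{thm}\label{thm:main}
There is a computable function $N\colon\mathbb N\to\mathbb N$ with the following property. Let $\tw$ be a tower and let $F$ be a matrix of expressions over $\tw$, both of complexity at most $c$. Then $F$ is defined at every level $n\ge N(c)$, and for each such $n$,
\[
\max_{X\in\dom_nF}\frac{\rank F(X)}{n}
=\sup_{n'\ge1}\ \sup_{X\in\dom_{n'}F}\frac{\rank F(X)}{n'}.
\]
In particular, if $F$ vanishes on a nonempty open subset of $\dom_nF$ for one $n\ge N(c)$, then $F$ vanishes on its whole domain, at every level.
\end{thm}

\begin{rem}\label{rem:needed}
Every homogeneous noncommutative polynomial of degree $a$ is a single gate with $ad$ arguments, each of them a variable. Since every level has polynomial identities, the number of arguments must be counted in the complexity. For the same reason $N(c)\to\infty$, and there is no bound for noncommutative functions in general.
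\end{rem}

\section{Ranks and realizations}\label{s:real}

In this section we fix a tower and collect facts that are familiar from the rational case; compare \cite[Section 2]{KVV12}, \cite{HW} and \cite{KlVV}.

\begin{prop}\label{prop:skew}
If an expression $e$ is defined at level $n$ and does not vanish identically there, then $\det e$ does not vanish identically there.
\end{prop}

\begin{proof}
Let $\Xi$ be the tuple of generic $n\times n$ matrices, with commuting entries $\xi$. By Amitsur's theorem \cite[Theorem 3.2.6]{Row}, the algebra generated by $\Xi$ lies in a skew field $\mathbf U\subseteq\CC(\xi)^{n\times n}$. Since $\Omega_n$ is connected, Taylor expansion at $0$ with $X=\tau\Xi$ embeds the matrices of quotients of holomorphic functions on $\Omega_n$ into $\CC(\xi)((\tau))^{n\times n}$.

Expand the resolvents in \eqref{eq:FM} in powers of $\tau$ and integrate term by term. By induction along the tower, each entry of a gate becomes a series whose coefficients are noncommutative polynomials in $\Xi$. It thus lies in the skew field $\mathbf U((\tau))$. So does the image of $e$, which is therefore zero or invertible.
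\end{proof}

It follows that the expressions defined at level $n$ give a skew field $\mathbf D_n$ of meromorphic matrix functions on $\Omega_n$. If $F$ is defined at level $n$, let $\rho_n(F)$ be its rank over $\mathbf D_n$. Then
\[
\rank F(X)\le n\rho_n(F)\qquad(X\in\dom_nF),
\]
with equality on a dense open set. The points of equality are called \emph{regular} for $F$. We put $\rho(F)=\max_n\rho_n(F)$. Direct sums show that if $F$ is defined at level $b$, then it is defined at every level $\ell b$, and
\begin{equation}\label{eq:mult}
\rho_{\ell b}(F)\ge\rho_b(F).
\end{equation}

A \emph{pencil} is a matrix whose entries are affine combinations of entries of gates. It is defined on all of $\Omega$.

\begin{prop}\label{prop:pencil}
\begin{enumerate}
\item Let $A$ be a pencil with at most $m$ rows. If $\rho_b(A)=\rho(A)$, then $\rho_n(A)=\rho(A)$ for all $n\ge mb$.
\item To each matrix $F$ of complexity at most $c$ one can attach finitely many pencils, with at most $2c^3+c$ rows and columns, so that the following holds. If $\rho_n=\rho$ for all these pencils, then $F$ is defined at level $n$ and $\rho_n(F)=\rho(F)$.
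\end{enumerate}
In particular, the conclusion of \textup{(2)} holds for all sufficiently large $n$.
\end{prop}

\begin{proof}
(1) Take the direct sum of $\lfloor n/b\rfloor$ copies of a regular point of level $b$ and a zero tuple. This gives
\[
n\rho_n(A)\ge\lfloor n/b\rfloor\, b\,\rho(A)>n\rho(A)-bm\ge n(\rho(A)-1).
\]

(2) An expression $e$ of length $l$ has a realization $e=uL^{-1}v$. Here $u$ is a constant row, $v$ is a constant column, and $L$ is a pencil of order at most $2l$ that is invertible on $\dom e$. Indeed, for a constant or gate entry $z$, a sum, a product and an inverse, one uses respectively
\[
\begin{bmatrix}1&-z\\0&1\end{bmatrix},\qquad
\begin{bmatrix}L_1&0\\0&L_2\end{bmatrix},\qquad
\begin{bmatrix}L_1&-v_1u_2\\0&L_2\end{bmatrix},\qquad
\begin{bmatrix}L&v\\u&0\end{bmatrix}.
\]
Taking the direct sum over the entries, we get $F=uL^{-1}v$ with constant matrices $u,v$ and with $L$ of some order $o\le2c^3$. The pencil $L_F=\left[\begin{smallmatrix}L&v\\u&0\end{smallmatrix}\right]$ satisfies
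\begin{equation}\label{eq:border}
\rho_n(L_F)=o+\rho_n(F)
\end{equation}
at every level where $F$ is defined.

Attach to $F$ the pencil $L_F$, and the pencil $L_e$ for every subexpression $e^{-1}$ of an entry of $F$. Such an $e$ is invertible somewhere, so $\rho(L_e)$ is full, and hence so is $\rho_n(L_e)$. If $e$ is defined at level $n$, then \eqref{eq:border} shows that $e^{-1}$ is too. By induction on subexpressions, $F$ is defined at level $n$. Finally, \eqref{eq:border} gives $\rho_n(F)=\rho(L_F)-o\ge\rho(F)$.
\end{proof}

From now on, a quantity is \emph{bounded in terms of} some parameters if it is at most a computable function of them. This function may not depend on anything else. In particular, it does not depend on symbols or on the values of constants.

\begin{prop}\label{prop:ginv}
Suppose that $F$ is defined at level $b$ and $\rho_b(F)=\rho(F)$. Then there is a matrix $F^-$ of expressions in the same gates, defined at level $b$ and of complexity bounded in terms of that of $F$, with the following property. Whenever $\rho(\col(F,F'))=\rho(F)$, we have
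\[
F'F^-F=F'
\]
at every point, of any level, where the left-hand side is defined.
\end{prop}

\begin{proof}
Choose a submatrix $S$ of order $\rho(F)$, in rows $I$ and columns $J$, that is invertible over $\mathbf D_b$. Gaussian elimination with pivots nonzero in $\mathbf D_b$ gives expressions for the entries of $S^{-1}$. Let $F^-$ contain $S^{-1}$ in rows $J$ and columns $I$, and zeros elsewhere.

For a large multiple $n$ of $b$, the matrix $S$ is invertible over $\mathbf D_n$. The rows of $F$ indexed by $I$ then span the row space of $\col(F,F')$, so $F'F^-F-F'$ vanishes at level $n$. By Proposition \ref{prop:pencil}, $\rho(F'F^-F-F')=0$.
\end{proof}

\section{Difference-differential calculus}\label{s:difdif}

\subsection{Backward shifts at a matrix point.}
Let $W\in\Omega_b$ and $h\in(\CC^{b\times1})^d$. For an expression $e$ with $W\in\dom e$, define $\partial e=\partial_{W,h}e$ by
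\[
e\left(\begin{bmatrix}W\otimes I_n&h\otimes I_n\\0&V\end{bmatrix}\right)
=\begin{bmatrix}e(W)\otimes I_n&(\partial e)(V)\\0&e(V)\end{bmatrix}
\qquad(V\in\dom_ne).
\]
Thus $\partial e$ is a column of $b$ functions of $V$. We apply $\partial$ to matrices entrywise. If $F$ is $p\times q$, then $\partial F$ is $pb\times q$, and we regard $F(W)$ as a constant $pb\times qb$ matrix. The operator $\partial$ is linear and kills constants, and
\begin{equation}\label{eq:Leibniz}
\begin{gathered}
\partial x_j=h_j,\qquad \partial(FG)=F(W)\,\partial G+\partial F\cdot G,\\
\partial(e^{-1})=-e(W)^{-1}\,\partial e\cdot e^{-1}.
\end{gathered}
\end{equation}

The shifts govern the rank at block triangular points. Let $A$ be a matrix of expressions, let $W\in\dom_bA$ and $V\in\dom_nA$, and let $X_H$ be the tuple \eqref{eq:tri}. We claim that the following are equivalent:
\begin{gather}
\rank A(X_H)=\rank A(W)+\rank A(V)\quad\text{for all }H;\label{eq:add}\\
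(w\,\partial_{W,h}A)(V)\ \text{vanishes on}\ \ker A(V)\quad
\text{for all $h$ and all rows $w$ with }wA(W)=0.\label{eq:kill}
\end{gather}
Indeed, up to a permutation $A(X_H)$ is block triangular, with a corner $\Delta(H)$ that is linear in $H$. The ranks add exactly when $w\Delta(H)$ vanishes on $\ker A(V)$ for all such $w$. It suffices to consider $H=h\eta$ with $\eta\in\CC^{1\times n}$. The intertwiner $(I_b\otimes\eta)\oplus I_n$ gives $w\Delta(h\eta)=\eta\,(w\,\partial_{W,h}A)(V)$, which proves the claim.

\subsection{Shifts of gates.}
We assign a \emph{storey} to each gate. Variables have storey $0$. The storey of $\Theta(M_1,\ldots,M_k)$ is $k$ plus the highest storey of a gate occurring in its arguments, or just $k$ if no gate occurs there. In a tower of complexity at most $c$, all storeys are at most $c^2$. Removing a gate of highest storey from a tower leaves a tower.

A level $b$ is \emph{admissible} for a tower if
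\[
\rho_b\big((M-\mu)^r\big)=\rho\big((M-\mu)^r\big)
\]
for every $\mu\in\CC$ and every argument $M$ of a gate, where $r$ is the order of $M$.

The next proposition extends the formula $\partial\varphi(x)=h\,(x-W)^{-1}(\varphi(x)-\varphi(W))$, valid for $b=d=1$. What matters is that the gate enters linearly, and that its coefficients stand on the left.

\begin{prop}\label{prop:shift}
Let $\tw$ be a tower of complexity at most $c$ and highest storey $s$. Let $b$ be admissible for $\tw$, and let $W\in\Omega_b$. Then there is a tower $\tw'\supseteq\tw$, of complexity bounded in terms of $c$ and $b$, with the following properties.
\begin{enumerate}
\item The new gates have storey less than $s$, and their arguments are among the arguments of gates of $\tw$.
\item For every $h$ and every gate $Z\in\tw'$, with entries $z_1,\ldots,z_a$,
\begin{equation}\label{eq:shift}
\partial z_\alpha=P_\alpha+\sum_{\beta=1}^aQ_{\alpha\beta}\,z_\beta
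\end{equation}
wherever the right-hand side is defined. Here $P_\alpha$ and $Q_{\alpha\beta}$ are columns of expressions in gates of $\tw'$ of lower storey than $Z$. They are defined at level $b$, and their complexity is bounded in terms of $c$ and $b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=\Theta(M_1,\ldots,M_k)$ have order $r$, and let $\chi$ be the characteristic polynomial of $M_1(W)$. It has degree $rb$, and its roots lie in $U_1$. Hermite interpolation in $t_1$ gives
\[
\Theta(t)=\sum_{l<rb(r+1)}t_1^l\,\Theta_l(t_2,\ldots,t_k)+\chi(t_1)^{r+1}\Psi(t),
\]
with $\Theta_l$ holomorphic on $U_2\times\cdots\times U_k$ and $\Psi$ holomorphic on $U_1\times\cdots\times U_k$. Put
\[
C=\chi(M_1),\qquad Y=\sum_lM_1^l\,\Theta_l(M_2,\ldots,M_k),\qquad
R=\Psi(M_1,\ldots,M_k).
\]
Then
\begin{equation}\label{eq:Hermite}
Z=Y+C^{r+1}R\quad\text{on }\Omega,\qquad C(W)=0.
\end{equation}

If $k=1$, the $\Theta_l$ are constants. If $k>1$, we adjoin the gates $\Theta_l(M_2,\ldots,M_k)$, which have lower storey than $Z$. We do not adjoin $R$. We do this for every gate of $\tw$, and then for every new gate. The number of arguments drops each time, so the process ends within $c$ rounds. It produces a tower $\tw'$ of bounded complexity that satisfies (1).

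We prove (2) by induction on the storey. For variables it is contained in \eqref{eq:Leibniz}. Let $Z\in\tw'$ be as above. Over each skew field $\mathbf D_n$, the primary decomposition shows that
\[
\ker C^{r+1}=\ker C^r=\bigoplus_{\chi(\mu)=0}\ker(M_1-\mu)^r.
\]
Since $b$ is admissible, it follows that
\[
\rho_b(C^{r+1})=\rho(C^{r+1})=\rho(\col(C^{r+1},C^r)).
\]
By Proposition \ref{prop:ginv}, the matrix $G=C^r(C^{r+1})^-$ is defined at level $b$, and $GC^{r+1}=C^r$ on $\dom G$. Apply $\partial$ to \eqref{eq:Hermite}, writing the last term as $C\cdot C^rR$. Since $C(W)=0$, we obtain
\[
\partial Z=\partial Y+\partial C\cdot C^rR
=\partial Y+\partial C\cdot G\,(Z-Y)\qquad\text{on }\dom G.
\]
The matrices $Y$, $C$ and $G$ involve only lower storeys. By induction and \eqref{eq:Leibniz}, $\partial Y$ and $\partial C$ are also given by expressions in lower storeys, defined at level $b$ and of bounded complexity. This is \eqref{eq:shift}.
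\end{proof}

By (1), the towers $\tw$ and $\tw'$ have the same admissible levels.

\subsection{Adding an equation.}
Let $Z$ be a gate of highest storey in $\tw$, with entries $z_1,\ldots,z_a$. For a given $m$, put
\[
\hZ=\col(I_m,z_1I_m,\ldots,z_aI_m).
\]
Every pencil with $m$ columns has the form $F\hZ$, with $F$ over $\tw\setminus\{Z\}$. We view $F$ as a system of equations for a vector $\hZ\kappa$. We now show that a rank which is not yet maximal yields one more such equation. The new equation is independent of the old ones, but it leaves the solutions $\kappa$ unchanged as long as the rank does not grow.

\begin{prop}\label{prop:step}
Let $F$ be a matrix over $\tw\setminus\{Z\}$ with $(a+1)m$ columns, and let $\tw$ and $F$ have complexity at most $c$. Let $b$ be an admissible level at which $F$ is defined and $\rho_b(F)=\rho(F)$. Suppose that $A=F\hZ$ satisfies
\[
\nu:=\rho_b(A)<\rho(A).
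\]
Then there are a tower $\tw'$ as in Proposition \ref{prop:shift} and a row $f$ over $\tw'\setminus\{Z\}$, defined at level $b$, such that $F'=\col(F,f)$ has complexity bounded in terms of $c$ and $b$, and
\begin{enumerate}
\item $\rho(F')>\rho(F)$;
\item $\rho_n(F'\hZ)=\nu$ for every multiple $n$ of $b$ with $\rho_n(A)=\rho_{n+b}(A)=\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\in\dom_bA$ be regular for $A$, and form the corresponding tower $\tw'$. Let $h$ be arbitrary. By \eqref{eq:shift} and \eqref{eq:Leibniz}, we have $\partial\hZ=Q\hZ$, and both $Q$ and $\partial F$ are given by expressions over $\tw'\setminus\{Z\}$. These expressions are defined at level $b$ and have bounded complexity. For a row $w$ with $wA(W)=0$, put
\[
f=f_{W,h,w}=w\,\big(F(W)Q+\partial F\big).
\]
Then
\begin{equation}\label{eq:row}
w\,\partial A=f\hZ\qquad\text{on }\dom f\cap\dom F.
\end{equation}

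Every such $f$ satisfies (2). Indeed, let $n$ be as in (2), and let $V\in\dom_nf$ be regular for $A$. For all $H$,
\[
\rank A(X_H)\le(n+b)\nu=\rank A(W)+\rank A(V).
\]
The opposite inequality always holds, so we have \eqref{eq:add}, and hence \eqref{eq:kill}. By \eqref{eq:row}, $(f\hZ)(V)$ vanishes on $\ker A(V)$. Thus $(F'\hZ)(V)$ has rank $n\nu$ for a dense set of $V$.

It remains to find one $f$ satisfying (1). Suppose there is none. Then Proposition \ref{prop:ginv} and \eqref{eq:row} give, for all choices of $W$, $h$ and $w$,
\begin{equation}\label{eq:closed}
w\,\partial A=fF^-A
\end{equation}
wherever the right-hand side is defined. We shall deduce that $\rho(A)=\nu$, a contradiction.

Call a tuple \emph{$\ell$-triangular} if it is block upper triangular, with $\ell$ diagonal blocks lying in $\dom_bA$. We first show that
\begin{equation}\label{eq:trirank}
\rank A(X)\le\ell b\nu\qquad\text{for every $\ell$-triangular }X.
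\end{equation}
This is clear for $\ell=1$. For $\ell>1$, write $X=X_H$, with $W$ of level $b$ and with $V$ an $(\ell-1)$-triangular tuple. The inequality is a closed condition, so we may perturb the diagonal blocks. We first make $W$ regular for $A$. Next let $h$ and $w$ run through bases. The finitely many matrices $fF^-A$ so obtained are defined at level $b$. We may therefore assume that the diagonal blocks of $V$, and hence $V$ itself, lie in their domains. Now \eqref{eq:closed} gives \eqref{eq:kill}, hence \eqref{eq:add}, and \eqref{eq:trirank} follows by induction.

We now pass from triangular tuples to arbitrary ones. Choose a $\nu\times\nu$ submatrix of $A$ that is invertible over $\mathbf D_b$. Let $E$ be its Schur complement in $A$, written as a matrix of expressions defined at level $b$. By \eqref{eq:trirank}, $E$ vanishes at every block upper triangular tuple whose diagonal blocks lie in $\dom_bE$.

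Fix $W\in\dom_bE$ and $\ell\ge1$, and put $Y=I_\ell\otimes W$. For any tuple $H$ of $\ell b\times\ell b$ matrices, write $E(Y+tH)=\sum_jt^jE_j$ for small $t$. Up to a fixed permutation of tensor factors,
\[
E(I\otimes Y+T\otimes H)=\sum_jT^j\otimes E_j
\]
for every diagonalizable matrix $T$ with small eigenvalues, because $E$ respects direct sums and similarities. By continuity this also holds when $T$ is a nilpotent Jordan block of any order. In that case $I\otimes Y+T\otimes H$ is block upper triangular with diagonal blocks $W$, so the left-hand side vanishes. Hence all $E_j$ vanish.

Thus $E$ vanishes near $Y$, and $\rho_{\ell b}(A)=\nu$ for every $\ell$. By Proposition \ref{prop:pencil}, $\rho(A)=\nu$.
\end{proof}

\section{The bound and its consequences}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Say that a tower has \emph{type} $(s,p)$ if all its storeys are at most $s$, and at most $p$ of its gates have storey $s$. We construct a number $N(s,p,c)$ that has the required property for towers of this type. The construction is an effective recursion on $(s,p)$ in lexicographic order. The theorem then follows with $N(c)=N(c^2,c,c)$.

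A tower of type $(0,0)$ is empty, and we take $N(0,0,c)=1$. For $s>0$ we take $N(s,0,c)=N(s-1,c,c)$.

Now let $p\ge1$, and write $T(\cdot)=N(s,p-1,\cdot)$. Towers without a gate of storey $s$ are covered by $T(c)$. So let $Z\in\tw$ have storey $s$. Then $\tw\setminus\{Z\}$ has type $(s,p-1)$, and this remains true after any number of enlargements as in Proposition \ref{prop:shift}.

Put $m=2c^3+c$, and let $A=F_0\hZ$ be an $m\times m$ pencil. The matrix $F_0$ has at most $K=(c^2+1)m$ columns. Compute a number $c_0\ge c$ that bounds the complexity of $F_0$ and of all the matrices $(M-\mu)^r$ in the definition of admissibility. These matrices are over $\tw\setminus\{Z\}$. Hence every level that is at least $T(c_0)$ is admissible for $\tw$ and for its enlargements.

Let $\Gamma(c',b)$ be a computable bound for the complexity of $\tw'$ and $F'$ in Proposition \ref{prop:step}, for data of complexity at most $c'$. Given $b\ge1$, define
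\begin{gather*}
b_0=b\,T(c_0),\qquad c_{j+1}=\Gamma(c_j,b_j),\qquad b_{j+1}=b_j\,T(c_{j+1}),\\
L_j=b_j+\cdots+b_K\quad(0\le j\le K),\qquad L_{K+1}=0,\qquad \Phi(b)=L_0.
\end{gather*}
We claim that
\begin{equation}\label{eq:gain}
\rho_b(A)<\rho(A)\quad\Longrightarrow\quad
\rho_n(A)>\rho_b(A)\ \text{ for some }n\le\Phi(b).
\end{equation}

Suppose that this fails, and put $\nu=\rho_b(A)$. For $j=0,\ldots,K+1$ we construct an enlargement $\tw_j$ of $\tw$ and a matrix $F_j$ over $\tw_j\setminus\{Z\}$. Both will have complexity at most $c_j$, the matrix $F_j$ will be obtained from $F_0$ by adding rows, and
\begin{equation}\label{eq:inv}
\rho(F_j)\ge j,\qquad
\rho_n(F_j\hZ)=\nu\ \text{ for all multiples $n\le L_j$ of }b_j.
\end{equation}
For $j=0$ and $\tw_0=\tw$, this follows from \eqref{eq:mult} and our supposition.

Let $j\le K$, and suppose that $\tw_j$ and $F_j$ are given. The level $b_j$ is admissible. Since $b_j\ge T(c_j)$, the matrix $F_j$ is defined at level $b_j$, and $\rho_{b_j}(F_j)=\rho(F_j)$. Moreover,
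\[
\rho_{b_j}(F_j\hZ)=\nu<\rho(A)\le\rho(F_j\hZ).
\]
So Proposition \ref{prop:step} gives $\tw_{j+1}$ and $F_{j+1}$, with $\rho(F_{j+1})>\rho(F_j)$. If $n\le L_{j+1}$ is a multiple of $b_{j+1}$, then $n$ and $n+b_j$ are multiples of $b_j$ not exceeding $L_j$. Part (2) of the proposition therefore gives $\rho_n(F_{j+1}\hZ)=\nu$. This proves \eqref{eq:inv} for $j+1$.

We arrive at $\rho(F_{K+1})\ge K+1$, although $F_{K+1}$ has at most $K$ columns. This contradiction proves \eqref{eq:gain}.

Start from $b=1$ and apply \eqref{eq:gain} repeatedly. The rank can increase at most $m$ times. Hence $\rho_b(A)=\rho(A)$ for some $b\le B$, where $B$ is obtained from $1$ by $m$ applications of the map $b\mapsto\max_{b'\le b}\Phi(b')$. By Proposition \ref{prop:pencil}(1), $\rho_n(A)=\rho(A)$ for all $n\ge mB$. Smaller pencils are covered by padding with zeros. By Proposition \ref{prop:pencil}(2), we may take
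\[
N(s,p,c)=\max\{mB,\,T(c)\}.\qedhere
\]
\end{proof}

Some formulae are not defined at any scalar point. They can be studied near a matrix point instead.

\begin{cor}\label{cor:centre}
There is a computable function $N'(c,q)$ with the following property. Let $Y$ be a tuple of $q\times q$ matrices, and let $e$ be a formula built from gates as in Definition \ref{dfn:tower}, with all complexities at most $c$. Instead of the conditions on $\Omega$, assume that every inverse exists at $Y$, and that every symbol is holomorphic near the product of the spectra of its arguments at $Y$. If $e$ vanishes near $Y\otimes I_n$ for one $n\ge N'(c,q)$, then $e$ vanishes near $Y\otimes I_n$ for all $n$.
\end{cor}

\begin{proof}
Substitute $Y_j+[x_{j\alpha\beta}]_{\alpha,\beta=1}^q$ for $x_j$, where the $x_{j\alpha\beta}$ are new variables. A gate of order $r$ becomes a gate of order $rq$ with the same symbol. An inverse becomes the inverse of a $q\times q$ matrix that is invertible at $0$. Gaussian elimination, with pivots nonzero at $0$, expresses its entries. For small $\varepsilon$ we get a tower and a $q\times q$ matrix over it, of complexity bounded in terms of $c$ and $q$. The values of this matrix near $0$ at level $n$ are the values of $e$ near $Y\otimes I_n$. Now apply Theorem \ref{thm:main}.
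\end{proof}

Theorem \ref{thm:main} reduces a question about all matrix sizes to a question about finitely many power series in commuting variables. To decide the latter we use two results of van der Hoeven. Over a number field, the differentially algebraic (D-algebraic) power series in several variables have finite descriptions on which ring operations, inversion of units, composition and the zero test are effective \cite{vdH1}. Weierstrass division can be carried out effectively within this class \cite{vdH2}. The class contains the algebraic series, $e^t$ and $\log(1+t)$.

\begin{cor}\label{cor:decide}
Consider a tower and an expression $e$ over it. Suppose that their constants lie in a number field $\Bbbk$, which also contains the eigenvalues of all arguments at $0$. Suppose that each symbol is given, at each point of the product of the corresponding spectra at $0$, by a D-algebraic series over $\Bbbk$. Then it is decidable whether $e$ vanishes at all levels.
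\end{cor}

\begin{proof}
Compute $n=N(c)$. By induction along the tower, we compute the entries of the gates at level $n$ as D-algebraic series in the entries $\xi$ of $X$.

Let $\Theta(M_1,\ldots,M_k)$ be the next gate, and let $\chi_i(t_i,\xi)$ be the characteristic polynomial of $M_i(X)$. Weierstrass preparation splits $\chi_i$ into monic factors, one for each eigenvalue of $M_i(0)$. Their pairwise resultants are units. Successive Weierstrass divisions by these factors, followed by the Chinese remainder theorem, give a polynomial in $t$ that is congruent to $\Theta$ modulo $\chi_1,\ldots,\chi_k$ near the product of the spectra. Its coefficients are D-algebraic series in $\xi$. Multiples of $\chi_i$ contribute nothing to \eqref{eq:FM}, since $\chi_i\cdot(t_i-M_i)^{-1}$ is a polynomial in $t_i$. So the gate is the ordered value of this polynomial at $M_1(X),\ldots,M_k(X)$.

By Theorem \ref{thm:main}, $e$ is defined at level $n$. Cramer's rule gives its entries as quotients of D-algebraic series, and we test the numerators. By Theorem \ref{thm:main} again, they all vanish if and only if $e$ vanishes at all levels.
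\end{proof}

\section{Conclusions}\label{s:conc}

Identities and ranks of noncommutative rational functions are determined at a matrix size that depends only on the length of the formula. We have shown that this remains true when one adjoins the whole holomorphic calculus of ordered operators, with arbitrary symbols and arbitrary nesting. In particular, the size needed to detect a polynomial written with powers, or with substitutions into polynomials in one variable, does not depend on the exponents or the degrees.

Two limitations should be stated. First, our bound comes from a nested recursion of Ackermann type. We make no claim that it is close to the truth, and it does not give a practical test. Second, we do not cover functions defined implicitly by general systems of noncommutative polynomial equations. A computable bound for those would decide the equivalence of unambiguous context-free grammars; see \cite{Mak}, and \cite{BCNSW} for the commutative case. Our method stops short of this, because the shifts of such a function have coefficients that involve the function itself.

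\end{document}
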